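\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\Ih}{\mathcal{I}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Coker}{\mathrm{Coker}\,}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Jac}{\mathrm{Jac}\,}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\trop}{\mathrm{trop}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{coronatheorem}[theorem]{Corona theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1}\ }{\mbox{}\hfill$\Box$\medskip}

\begin{document}
\title{Serre's problem for bounded $p$-adic analytic functions and the matrix Corona problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
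\maketitle

\section{Introduction}

Let $K$ be a field which is complete for a non-trivial non-archimedean absolute value. We write $\eo$ for its valuation ring, $C$ for a completed algebraic closure, and $v=-\log|\;|$. The group $v(K^*)$ is either discrete or dense in $\R$. Our subject is the algebra
\[
A_d=\eo[[X_1,\ldots,X_d]]\otimes_{\eo}K
\]
of bounded analytic functions on the open unit polydisc $\Delta^d$. We solve Serre's problem for $A_d$, for every $K$ and every $d\ge1$. Projective modules are always understood to be finitely generated.

\begin{theorem}\label{t1}
All projective $A_d$-modules are free if and only if one of the following conditions holds:
\begin{enumerate}
\item[a)] The valuation of $K$ is discrete.
\item[b)] We have $d=1$, and every decreasing sequence of closed discs in $K$ whose radii tend to $1$ has a common point.
\end{enumerate}
\end{theorem}

Case a) follows by known methods. The condition on discs in b) holds for spherically complete fields and fails for $\C_p$. It reflects the non-principal divisors on $\Delta^1$ found by Lazard \cite{La}. The main point is the case $d\ge2$. Here there is an obstruction of a new kind, which is invisible on the analytic space and which no extension of $K$ removes.

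To state this precisely, set $v_r(F)=\inf_\alpha(v(a_\alpha)+r|\alpha|)$ for a power series $F=\sum a_\alpha X^\alpha$ and $r\ge0$. Fix a function $\omega:(0,1]\to[1,\infty)$ with
\begin{equation}\label{eq:omega}
r\,\omega(r)\to0\quad\mbox{for}\; r\to0\;.
\end{equation}
For a complete extension $L$ of $K$ let $A_\omega(L)$ be the ring of those $F\in L[[X,Y]]$ which satisfy $v_r(F)\ge-c\,\omega(r)$ on $(0,1]$ for some constant $c$. It contains $A_2$. For $\omega(r)=r^{-1/2}$ it contains all functions of logarithmic growth.

\begin{theorem}\label{t2}
Assume that $v(K^*)$ is dense and let $\varepsilon>0$. There are idempotents $e_S\in M_4(A_2)$ of norm at most $1+\varepsilon$, indexed by the subsets $S\subset\N$, whose images $P_S$ have the following properties.
\begin{enumerate}
\item[1)] $P_S$ has rank two and trivial determinant, and the associated analytic vector bundle on $\Delta^2$ is trivial.
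\item[2)] If $S_1,S_2,\ldots$ are infinite with pairwise finite intersections, then the classes $[P_{S_j}]-2$ are $\Z$-linearly independent in $K_0(A_\omega(L))$ for every complete extension $L$ of $K$.
\end{enumerate}
In particular the abelian group $K_0(A_d)$ has rank at least $2^{\aleph_0}$ for all $d\ge2$.
\end{theorem}

Thus the Oka principle with bounds fails on the bidisc, even stably. The example is minimal in three respects. Analytically trivial projective modules are free if the rank or the dimension is one (section \ref{sec:6}). Idempotents of norm one have free image, because $\eo[[X,Y]]$ is local.

On the other hand, the theorems of Serre, Bass and Suslin on $d$-dimensional affine algebras remain true for $A_d$, although $A_d$ is in general not noetherian.

\begin{theorem}\label{t3}
Let $P$ be a projective $A_d$-module.
\begin{enumerate}
\item[1)] If $P$ has rank $>d$, then $A_d$ is a direct summand of $P$, and $P\oplus A_d\cong P'\oplus A_d$ implies $P\cong P'$.
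\item[2)] If $K$ is algebraically closed of residue characteristic $p>0$ and $P$ is stably free of rank $d$, then $P$ is free.
\end{enumerate}
\end{theorem}

The background is the Corona problem. Its non-archimedean version was solved by van der Put \cite{P} for $d=1$ and by Bartenwerfer \cite{B} in general:

\begin{coronatheorem}\label{corona}
Functions $f_1,\ldots,f_n\in A_d$ generate the unit ideal if and only if $\max_i|f_i(z)|$ is bounded away from zero on $\Delta^d(C)$.
\end{coronatheorem}

This is usually stated for $K=C$. The general case follows: the coefficients of a solution of $\sum f_ig_i=1$ over $C$ lie, together with $1$, in a $K$-Banach space of countable type, and one applies a continuous linear form with $1\mapsto1$ to them.

The matrix Corona problem asks whether Corona data can be completed to an invertible matrix. Stably free modules of rank one are always free. Hence theorems \ref{t3} and \ref{corona} settle this problem on the $p$-adic bidisc.

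\begin{cor}
Let $K$ be algebraically closed of positive residue characteristic and let $d\le2$. A $k\times n$ matrix over $A_d$, $k\le n$, whose maximal minors satisfy the condition of theorem \ref{corona} consists of the first $k$ rows of a matrix in $GL_n(A_d)$.
\end{cor}

Deninger \cite{D} met $A_d$ as the algebra of bounded functions on a connected $p$-divisible group. He reduced a question on invariant functions to a conjectural Nullstellensatz in $A_d$, which he proved for $d=1$. Nikzad and Deninger \cite{ND} recently deduced it for all $d$ from theorem \ref{corona}. These results on ideals are the same in all dimensions, and theorem \ref{t2} shows that this is no longer so for modules. For comparison, projective modules are free over Tate algebras \cite{Lu} and over $H^\infty$ of the complex disc, see \cite{BS}. Case a) of theorem \ref{t1} is an instance of Quillen's question \cite{Q} on regular local rings with a regular parameter inverted, cf.\ \cite{BR}. For dense valuations and $d\ge2$ we know of no earlier results on Serre's problem for $A_d$. We do not decide the matrix Corona problem for $2\le n-k<d$.

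The idea of theorem \ref{t2} is a comparison of two orders of magnitude. At distance $1/m$ from the boundary, bounded functions behave like polynomials of degree $m$. Three of them can cut out $m^2$ points in general position, and this gives a projective module. If the module were stably free, the points would be rationally equivalent to zero on curves of degree about $m$. We show that degree about $m^2$ is needed. For this we adapt Mumford's argument with two-forms \cite{M}, in a tropical form as in \cite{SS} and \cite{MB}. On the plane the two-form leaves boundary terms, and we bound their number. This is in the spirit of van der Kallen's proof \cite{K} that $SL_3(\C[X])$ has unbounded word length.

\section{The discrete case, interpolation and an example}\label{sec:2}

We set $\|F\|=\exp(-v_0(F))$. For vectors and matrices, $\|\;\|$ is the maximum and $v_r$ the minimum over the entries.

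The discrete case is handled by Weierstrass descent, a method of Lindel and L\"utkebohmert \cite{LL}. We include the short argument.

\begin{prop}\label{discrete}
If the valuation is discrete, projective $A_d$-modules are free.
\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer, $R=\eo[[X_1,\ldots,X_d]]$ and $R'=\eo[[X_1,\ldots,X_{d-1}]][X_d]$. Write a projective module as $M[1/\pi]$ with $M$ finitely generated and torsion free over $R$. Since $R_{(\pi)}$ is a discrete valuation ring, we may assume $fR^n\subset M\subset R^n$ with $f\notin\pi R$. After a change of variables we may take $f$ to be a Weierstrass polynomial in $X_d$. Then $R'/f=R/f$, and $R'\to R\times R'[1/f]$ is faithfully flat. For $M'=M\cap R'^n$ we get $M'\otimes_{R'}R=M$, and $M'[1/f]$ is free. Hence $M'[1/\pi]$ is a projective $A_{d-1}[X_d]$-module which becomes free after inverting a monic polynomial. Such a module is free by the affine Horrocks theorem \cite{Q}.
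\end{proof}

{\it From now on we assume that $v(K^*)$ is dense.} The following interpolation formula will be used three times. For $z\in\Delta^d(K)$ and $\phi\in A_d$ put
\[
\partial^z_j\phi=\frac{\phi(z_1,\ldots,z_{j-1},X_j,\ldots,X_d)-\phi(z_1,\ldots,z_j,X_{j+1},\ldots,X_d)}{X_j-z_j}\;.
\]
Then $\|\partial_j^z\phi\|\le\|\phi\|$ and $\phi-\phi(z)=\sum_j(X_j-z_j)\partial_j^z\phi$. Given $F=(F_1,\ldots,F_d)$ with $F_i\in A_d$, set $J^z=\det(\partial^z_jF_i)$. Let $J^z_i(\phi)$ be the same determinant with $F_i$ replaced by $\phi$. The value $J^z(z)$ is the Jacobian determinant $\Jac F(z)$. If $F(z)=0$, Cramer's rule gives
\begin{equation}\label{eq:cramer}
(\phi-\phi(z))\,J^z=\sum_iJ_i^z(\phi)\,F_i\;.
\end{equation}
Taking $\phi=X_j$ we see that $J^z$ vanishes at all other zeros of $F$, over any complete extension of $K$.

Let $Z\subset\Delta^d(K)$ be a set of zeros of $F$ on which $|\Jac F|$ is bounded away from zero. By {\it weights} for $Z$ we mean scalar multiples $u_z$ of monomials, for $z\in Z$, such that $u_z(z)=1/\Jac F(z)$, the norms $\|u_z\|$ are bounded, and each degree occurs only finitely often. Weights exist. Indeed, $Z$ consists of isolated zeros, so it meets every smaller closed polydisc in a finite set. We may therefore take $u_z=(X_j/z_j)^m/\Jac F(z)$, where $|z_j|=\|z\|$ and $m=\lfloor1/v(z_j)\rfloor$. For $z=0$ we take a constant.

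\begin{lemma}\label{interp}
For a bounded function $c:Z\to K$ the series
\[
\sigma_c=\sum_{z\in Z}c(z)u_zJ^z
\]
lies in $A_d$. It agrees with $c$ on $Z$ and vanishes at the other zeros of $F$. If $\phi\in A_d$ vanishes on $Z$, then
\begin{equation}\label{eq:div}
\sigma_1\phi=\sum_i\Big(\sum_{z\in Z}u_zJ_i^z(\phi)\Big)F_i\quad\mbox{in}\;A_d\;.
\end{equation}
\end{lemma}

\begin{proof}
The terms of the sums over $Z$ have bounded norm and their orders at the origin tend to infinity. So the sums define elements of $A_d$ and can be evaluated termwise. Now use \eqref{eq:cramer}.
\end{proof}

\noindent{\bf Example} If the condition on discs in theorem \ref{t1} b) fails, then $A_1$ has an invertible ideal which is not principal.
\medskip

\begin{proof}
Let $D_n=\{|x-c_n|\le R_n\}$ be decreasing with empty intersection and $R_n\to1$. Choose integers $0<m_1<m_2<\ldots$ which are units in $\eo$. Passing to a subsequence of the discs, we may assume $c_n\notin D_{n+1}$ and $m_n\log R_n\le2^{-n}$. For $a_n=c_{n+1}-c_n$ we have $1<R_{n+1}<|a_n|\le R_n$. The product $f=\prod_n(1-(a_nX)^{m_n})$ is bounded. It vanishes on $Z=\{1/a_n\}$, and $|f'|\ge1$ on $Z$. By lemma \ref{interp} the function $h=1-\sigma_1$ satisfies $h(1-h)\in(f)$. Hence $(f,h)(f,1-h)=(f)$, and $(f,h)$ is an invertible ideal with divisor $Z$.

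Suppose that $G$ generates it, with $G(0)=1$. Then $G/\prod_{i<n}(1-a_iX)$ has no zeros for $|z|<1/|a_n|$. So its linear coefficient $G'(0)+c_n-c_1$ has absolute value at most $|a_n|$. Thus $c_1-G'(0)$ lies in every $D_n$, a contradiction.
\end{proof}

\section{The bidisc I (zero-cycles)}\label{sec:3}

In this section $L$ is a complete algebraically closed extension of $K$ and $R=L[X,Y]$. For non-zero coprime $F,G\in R$ let $F\cdot G$ be the intersection cycle on $L^2$. For $z=(x,y)\in(L^*)^2$ put $\trop z=(v(x),v(y))$.

Let $U\subset L^2$. We say that a zero-cycle is {\it trivial in degree $D$ on $U$} if it agrees on $U$ with a finite sum
\[
\sum_j\pm F_j\cdot G_j\quad\mbox{where}\quad\sum_j(\deg F_j+\deg G_j)\le D\;.
\]

\begin{prop}\label{mumford}
For every $N\ge1$ there is a finite union $\Sigma_N$ of proper linear subspaces of $(\R^2)^N$, independent of $L$, with the following property. Let $Q\subset\R^2$ be a product of two bounded open intervals, let $z_1,\ldots,z_N$ be distinct points of $\mathrm{trop}^{-1}(Q)$, and let $k\ne0$ be an integer. If $k\sum_i[z_i]$ is trivial in some degree $D<N/4$ on $\mathrm{trop}^{-1}(Q)$, then
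\[
(\trop z_1,\ldots,\trop z_N)\in\Sigma_N\;.
\]
\end{prop}

We first recall the slope formula, \cite{BPR} Theorem 5.15. Let $T$ be a smooth projective connected curve of genus $g$ over $L$ with $n\ge3$ marked points. The dual graph of its stable reduction has at most $2g-2+n$ vertices and at most $3g-3+n$ edges. The edges have positive lengths, and there is one leg for each marked point. A rational function $\phi\ne0$ whose zeros and poles are marked determines a real value at each vertex and an integer slope along each oriented edge and each leg, namely those of $-\log|\phi|$. They satisfy:
\begin{enumerate}
\item[i)] Along an edge the value changes by the slope times the length.
\item[ii)] The outgoing slopes at each vertex add up to zero.
\item[iii)] The slope along the leg of $t\in T$ is $\ord_t\phi$. If it is zero, the value at the vertex of this leg is $v(\phi(t))$.
\end{enumerate}
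Adding ii) over all vertices with value less than a given $c\in\R$, we get:
\begin{enumerate}
\item[iv)] The edges from these vertices to the remaining ones, together with the legs of positive slope at these vertices, have total slope at most $\deg\phi$.
\end{enumerate}
All slopes counted in iv) are positive integers. In particular no slope on the graph exceeds $\deg\phi$ in absolute value.
\medskip

\begin{proof}[Proof of proposition \ref{mumford}]
Write the cycle as $\sum\pm F_j\cdot G_j$. For each $j$ consider the irreducible components of $F_j=0$ other than the coordinate axes. Let $T$ be the smooth projective model of such a component. Let $\mu_T$ be its multiplicity in $F_j$ times the sign of the $j$-th term, and let $G_T\ne0$ be the restriction of $G_j$. For $z\in\mathrm{trop}^{-1}(Q)$ the hypothesis says that
\begin{equation}\label{eq:mult}
\sum_T\mu_T\sum_{t\in T,\;t\mapsto z}\ord_tG_T=\begin{cases}k&\mbox{if}\;z\in\{z_1,\ldots,z_N\}\;,\\0&\mbox{otherwise.}\end{cases}
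\end{equation}
On $T$ we mark the zeros and poles of $X,Y,G_T$ and three further points. Consider the disjoint union of the resulting graphs. The three functions give a point $\Phi(a)\in\R^3$ for each vertex $a$, and a slope vector $\nu\in\Z^3$ for each oriented edge and each leg.

Let $V$ be the set of vertices $a$ such that the first two coordinates of $\Phi(a)$ give a point of $Q$. An {\it exit} is an edge leading from $V$ to its complement, or a leg at $V$ with $(\nu_1,\nu_2)\ne0$. Apply iv) to $X^{\pm1}$ and $Y^{\pm1}$, with $c$ given by the sides of $Q$. Each exit is counted at least once. Hence there are at most $4D<N$ exits. By iii), the other legs at $V$ are exactly those of the marked points lying over some $z\in\mathrm{trop}^{-1}(Q)$. Their slope vectors are $(0,0,\ord_tG_T)$. Let $Z$ be the finite set of points $z$ arising in this way. By \eqref{eq:mult} it contains the $z_i$.

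Now we deform the graph. Let $W$ be the real vector space of pairs of maps $\Psi:V\to\R^3$ and $w:Z\to\R^2$ such that:
\begin{itemize}
\item $\Psi(b)-\Psi(a)\in\R\nu$ for every edge from $a\in V$ to $b\in V$ with slope vector $\nu$;
\item the first two coordinates of $\Psi(a)$ are $w(z)$ if $a$ carries a leg lying over $z\in Z$.
\end{itemize}
By i) and iii), the pair $(\Phi,\mathrm{trop})$ lies in $W$. We claim that the map
\begin{equation}\label{eq:proj}
W\to(\R^2)^N\;,\quad(\Psi,w)\mapsto(w(z_1),\ldots,w(z_N))
\end{equation}
is not surjective.

To an edge or leg of slope vector $\nu$ leaving a vertex $a\in V$ in the graph of $T$, attach the alternating form
\[
((\Psi,w),(\Psi',w'))\mapsto\mu_T\det(\nu,\Psi(a),\Psi'(a))
\]
on $W$. It has rank at most two. By ii) the sum of all these forms is zero. The two forms belonging to an edge with both ends in $V$ cancel. By \eqref{eq:mult} the legs which are not exits contribute
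\[
k\sum_{i=1}^N\det(w(z_i),w'(z_i))\;.
\]
Up to sign, this form is therefore the sum of the forms of the exits, and so its rank is less than $2N$. If \eqref{eq:proj} were surjective its rank would be $2N$. This proves the claim.

The image of \eqref{eq:proj} contains $(\trop z_i)_i$. It is determined by the graph on $V$, its slope vectors, and the labelling of its legs by the abstract set $Z$ with its $N$ distinguished elements. The number of curves, their genera and the degrees of the three functions are bounded in terms of $N$. Hence so are the size of the graph and its slopes. Thus only finitely many images occur, and we let $\Sigma_N$ be their union.
\end{proof}

Next we show that free resolutions produce trivial cycles. The argument is a version of Gaeta's linkage argument, cf.\ \cite{PS}. Suppose that the cokernel of a matrix $\beta$ over $R$ has finite length over the local ring $R_z$ for each $z\in U$. Then we write $[\beta]$ for the cycle on $U$ given by these lengths.

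\begin{lemma}\label{gaeta}
Let $a,b\ge1$ and consider a complex
\[
0\to R^a\xrightarrow{\alpha}R^{a+b}\xrightarrow{\beta}R^b
\]
with entries of degree at most $D$. Assume that at each $z\in U$ it is exact and $\Coker\beta$ has finite length. Then $[\beta]$ is trivial in degree $2(a^2+b^2)D$ on $U$.
\end{lemma}

\begin{proof}
If $\beta(z)$ is surjective, the matrices $\gamma\in GL_{a+b}(L)$ for which the first $b+1$ columns of $\beta(z)\gamma$ have rank $<b$ form a subset of codimension at least two. For general $\gamma$ this rank drop therefore happens at only finitely many such $z\in L^2$. Change the basis of $R^{a+b}$ by a general $\gamma$. Let $\beta'$ consist of the first $b+1$ columns of $\beta$, and let $\alpha'$ consist of the last $a-1$ rows of $\alpha$. At each point of $U$ we have an exact sequence of modules of finite length
\[
0\to\Coker\alpha'\to\Coker\beta'\to\Coker\beta\to0\;.
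\]
Hence
\begin{equation}\label{eq:link}
[\beta]=[\beta']-[\alpha']\;.
\end{equation}
It now suffices to treat an $n\times(n+1)$ matrix $\theta$ with entries of degree at most $D$ and cokernel of finite length at the points of $U$. We show by induction that $[\theta]$ is trivial in degree $n(n+1)D$. The case $n=0$ is empty.

Let $\delta$ be the column of signed maximal minors of $\theta$. At a point of $U$ they generate the unit ideal or an ideal of depth two. By the Buchsbaum--Eisenbud criterion, \cite{E} Theorem 20.9, the dual complexes
\[
0\to R\xrightarrow{\delta}R^{n+1}\xrightarrow{\theta}R^n\quad\mbox{and}\quad0\to R^n\xrightarrow{\theta^t}R^{n+1}\xrightarrow{\delta^t}R
\]
are exact there. Since $\Ext^2(-,R_z)$ preserves finite lengths, we get $[\theta]=[\delta^t]$. Applying \eqref{eq:link} to the second complex gives $[\theta]=[(F,G)]-[\theta']$. Here $F$ and $G$ have degree at most $nD$, and $\theta'$ is an $(n-1)\times n$ matrix with entries of degree at most $D$. A common factor of $F$ and $G$ has no zero on $U$ and may be removed. Then $[(F,G)]$ is zero or agrees with $F\cdot G$ on $U$, which completes the induction.
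\end{proof}

\section{The bidisc II (the projective modules)}\label{sec:4}

We use the algebraic form of the Hopf bundle on the four-sphere. Let $f,g,h,a,b$ be elements of a commutative ring $R$ with
\begin{equation}\label{eq:quadric}
h(1-h)=af+bg\;.
\end{equation}
Then the matrix
\begin{equation}\label{eq:hopf}
e=\begin{pmatrix}h&0&a&b\\0&h&-g&f\\f&-b&1-h&0\\g&a&0&1-h\end{pmatrix}
\end{equation}
is idempotent, and $1-e$ is the matrix attached to $(-f,-g,1-h,-a,-b)$. Let $P$ be the image of $e$ and let $\xi_1,\ldots,\xi_4$ be its columns. Where $h$ is invertible $\xi_1,\xi_2$ form a basis of $P$, and where $1-h$ is invertible $\xi_3,\xi_4$ do. On these two open sets $\xi_1\wedge\xi_2+\xi_3\wedge\xi_4$ equals $h^{-1}\xi_1\wedge\xi_2$ and $(1-h)^{-1}\xi_3\wedge\xi_4$ respectively. So $P$ has rank two and trivial determinant.

The first column $s$ and the second row $t$ of $e$ give a complex
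\begin{equation}\label{eq:koszul}
0\to R\xrightarrow{s}P\xrightarrow{t}R\quad\mbox{with}\quad\Coker t=R/(f,g,h)\;.
\end{equation}
Where $h$ is invertible it is split exact. Where $1-h$ is invertible we have $s=(1-h)^{-1}(f\xi_3+g\xi_4)$, $t\xi_3=-g$ and $t\xi_4=f$. There it is the Koszul complex of $(f,g)$, up to the factor $(1-h)^{-1}$.

The next lemma provides many zeros in general position at a small cost in norm.

\begin{lemma}\label{cluster}
Let $m\ge1$ and $r>0$. Let $\Sigma\subset(\R^2)^{m^2}$ be closed and nowhere dense, and let $f,g\in K[X,Y]$ be non-zero. Then there are $\varphi,\psi\in K[X,Y]$ and points $z_1,\ldots,z_{m^2}\in(K^*)^2$ such that:
\begin{enumerate}
\item[1)] The monomials of $\varphi-1$ and $\psi-1$ have degrees between $6m$ and $12m$, and $v_0(\varphi),v_0(\psi)\ge-120mr$.
\item[2)] $\varphi(z_i)=\psi(z_i)=0$ and $|\Jac(\varphi,\psi)(z_i)|\ge1$ for all $i$.
\item[3)] $\trop z_i\in(2r,7r)^2$ for all $i$, and $(\trop z_i)_i\notin\Sigma$.
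\item[4)] $\varphi$ is prime to $g$ and $\psi$ is prime to $f\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\tau=r/m$ and $\Lambda=\{3m,3m+3,\ldots,6m-3\}^2$. Write $|\;|_2$ for the euclidean norm. For $c\in\Lambda$ put
\[
w_c=\tau((9m,9m)-c)\in(2r,7r)^2\;,\quad\beta_c=\tau\big(\tfrac12|c|_2^2-9m(c_1+c_2)\big)>-108mr\;.
\]
Then we have
\[
\beta_{c'}+\langle c',w_c\rangle=\tfrac{\tau}{2}\big(|c'-c|_2^2-|c|_2^2\big)\;.
\]
Distinct points of $\Lambda$ have distance at least $3$. Hence for $c'\ne c$
\begin{equation}\label{eq:dom}
\beta_c+\langle c,w_c\rangle<0\;,\qquad\beta_c+\langle c,w_c\rangle<\beta_{c'}+\langle c',w_c\rangle-|w_c-w_{c'}|_2\;.
\end{equation}
All these inequalities are strict and $v(K^*)$ is dense. So we can keep them while moving the $\beta_c$ and $w_c$ slightly, in such a way that $(w_c)_c\notin\Sigma$, $\beta_c=v(b_c)$ and $w_c=\trop(x_c,y_c)$ with $b_c,x_c,y_c\in K^*$. For units $\lambda,\mu\in\eo^*$ define
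\[
\varphi=1+\lambda\sum_cb_cX^{c_1}Y^{c_2}\Big(1-\frac{X}{x_c}\Big)\;,\quad
\psi=1+\mu\sum_cb_cX^{c_1}Y^{c_2}\Big(1-\frac{Y}{y_c}\Big)\;.
\]
Then 1) holds. Different values of $\lambda$ give coprime polynomials $\varphi$, and likewise for $\mu$ and $\psi$. Hence we can arrange 4).

Fix $c$ and put $B=b_cx_c^{c_1}y_c^{c_2}$. By \eqref{eq:dom} we have $|B|>1$, and the polynomials $\varphi(x_cX,y_cY)/(\lambda B)$ and $\psi(x_cX,y_cY)/(\mu B)$ have coefficients in $\eo$. Their reductions are $X^{c_1}Y^{c_2}(1-X)$ and $X^{c_1}Y^{c_2}(1-Y)$. Hensel's lemma lifts the simple common zero $(1,1)$. This gives a zero $z_c$ of $(\varphi,\psi)$ with $\trop z_c=w_c$ and $|\Jac(\varphi,\psi)(z_c)|=|B|^2/|x_cy_c|>1$.
\end{proof}

We now construct the idempotents. Fix $0<\eta\le1$ with $\exp(400\eta)\le1+\varepsilon$. By \eqref{eq:omega} we can choose positive integers $m_1,m_2,\ldots$ successively such that, with
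\[
r_n=2^{-n}\eta/m_n\quad\mbox{and}\quad\omega_n=\omega(r_n/2)\;,
\]
we have
\begin{equation}\label{eq:choice}
\omega_n/r_n\le m_n^2/n\;,\qquad m_{n+1}\ge20m_n\;,\qquad m_{n+1}r_n\ge n\omega_n\;.
\end{equation}
In particular $r_{n+1}\le r_n/40$, so the squares $Q_n=(2r_n,7r_n)^2$ are disjoint.

Start with $f_0=g_0=1$. At step $n$ apply lemma \ref{cluster} to $m_n,r_n,f_{n-1},g_{n-1}$. This gives $\varphi_n,\psi_n$ and an ordered set $Z_n$ of $m_n^2$ points. Put $f_n=f_{n-1}\varphi_n$ and $g_n=g_{n-1}\psi_n$. These polynomials are coprime. For $\Sigma$ we take a finite union of proper affine subspaces which ensures that:
\begin{enumerate}
\item[I)] $\trop Z_n\notin\Sigma_{m_n^2}$.
\item[II)] The first coordinates of the points of $Z_n$ are distinct.
\item[III)] For $i<n$, the terms of $\varphi_i$ have distinct absolute values at each point of $Z_n$, and so do those of $\psi_i$.
\end{enumerate}
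For $z\in Z_n$ and $i\ne n$ we then have $|\varphi_i(z)|\ge1$ and $|\psi_i(z)|\ge1$. For $i<n$ this follows from III), because the constant terms are $1$. For $i>n$ it holds because $\varphi_i(z)-1$ and $\psi_i(z)-1$ have valuation at least $12m_ir_n-120m_ir_i>0$.

The products $f=\prod\varphi_i$ and $g=\prod\psi_i$ converge formally. They and all their partial products satisfy $v_0\ge-120\eta$. On $Z_n$, the pair $(f,g)$ and the pairs $(f_i,g_i)$ for $i\ge n$ vanish and have Jacobians of absolute value at least one.

For $S\subset\N$ put $Z_S=\bigcup_{n\in S}Z_n$. Apply lemma \ref{interp} to $F=(f,g)$ and $Z_S$, with the weights
\[
u_z=(X/x)^{m_n}/\Jac(f,g)(z)\quad\mbox{for}\;z=(x,y)\in Z_n\;.
\]
They satisfy $v_0(u_z)\ge-7\eta$. Define
\begin{equation}\label{eq:hab}
h=1-\sum_{z\in Z_S}u_zJ^z\;,\quad a=\sum_{z\in Z_S}u_zJ_1^z(h)\;,\quad b=\sum_{z\in Z_S}u_zJ^z_2(h)\;.
\end{equation}
Then $h$ is $0$ on $Z_S$ and $1$ at the other zeros of $(f,g)$, and \eqref{eq:div} gives \eqref{eq:quadric}. Let $e_S$ be the matrix \eqref{eq:hopf}. We have $v_0(e_S)\ge-400\eta$, and hence $\|e_S\|\le1+\varepsilon$.

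The same construction with $(f_n,g_n)$ and $Z_{S\cap[1,n]}$ gives a {\it polynomial} idempotent $e_{S,n}$. It satisfies the same norm estimate and its entries have degree at most $100m_n$. Moreover there is an absolute constant $c_0$ with
\begin{equation}\label{eq:approx}
v_{r_n}(e_S-e_{S,n})\ge m_{n+1}r_n-c_0\;.
\end{equation}
To see this, note that $f-f_n$, $g-g_n$ and the $u_z$ for $z\in Z_i$, $i>n$, have bounded norms and no terms of degree less than $m_{n+1}$. So they satisfy an estimate of the form \eqref{eq:approx}. For $z\in Z_i$, $i\le n$, the operators $\partial^z_j$ lower $v_{r_n}$ by at most $r_n\le1$, and evaluation at $z$ does not lower it. Hence the difference of the two Jacobians at $z$ satisfies such an estimate. So does the difference of their inverses, since both Jacobians have absolute value at least one. All factors in \eqref{eq:hab} are uniformly bounded. The ultrametric inequality now gives the estimate for $h$, and then for $a$ and $b$.
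\medskip

\begin{proof}[Proof of theorem \ref{t2}]
We begin with 2). We may enlarge $L$ and assume it to be algebraically closed. Suppose that there is a finite relation
\[
\sum_jk_j([P_{S_j}]-2)=0\quad\mbox{in}\;K_0(A_\omega(L))\;,\quad k_1\ne0\;.
\]
Put $k=\sum|k_j|$. Let $E$ be the block diagonal idempotent which has $k_j$ blocks $e_{S_j}$ for $k_j>0$, has $|k_j|$ blocks $1-e_{S_j}$ for $k_j<0$, and has an identity block of size $l$. For suitable $l$ its image is free of rank $2k+l$ over $A_\omega(L)$. Thus there are matrices $\Phi,\Psi$ over this ring with
\[
\Psi E\Phi=1_{2k+l}\;.
\]
Define $E_n$ in the same way from the $e_{S_j,n}$. Choose $c\ge1$ such that $\Phi,\Psi,E$ and all $E_n$ satisfy $v_r\ge-c\,\omega(r)$ on $(0,1]$. They then satisfy $v_{r_n}\ge v_{r_n/2}\ge-c\,\omega_n$.

Let $\Phi_n,\Psi_n$ arise from $\Phi,\Psi$ by dropping all terms of degree greater than $D_n=8c\,\omega_n/r_n$. The dropped parts satisfy
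\[
v_{r_n}\ge-c\,\omega_n+D_nr_n/2=3c\,\omega_n\;.
\]
For large $n$ the same bound holds for $E-E_n$, by \eqref{eq:choice} and \eqref{eq:approx}. The polynomial matrix $\Theta=\Psi_nE_n\Phi_n$ therefore satisfies $v_{r_n}(\Theta-1)\ge c\,\omega_n>0$. It is invertible at every point of the closed bidisc
\[
U=\{(x,y)\in L^2\mid v(x),v(y)\ge r_n\}\;.
\]
Set $R=L[X,Y]$. The image of $E_n$ has rank $2k+l$. Hence at each point of $U$ the map $E_n\Phi_n:R^{2k+l}\to\mathrm{im}\,E_n$ is an isomorphism, with inverse $\Theta^{-1}\Psi_n$.

Take the direct sum of the complexes \eqref{eq:koszul} for the $4\times4$ blocks of $E_n$, and add the identity of $R^l$. This gives a complex
\[
0\to R^k\xrightarrow{s}\mathrm{im}\,E_n\xrightarrow{t}R^{k+l}\;,
\]
which is exact because $f_n$ and $g_n$ are coprime. Consequently lemma \ref{gaeta} applies on $U$ to the polynomial matrices
\[
\alpha=\mathrm{adj}(\Theta)\,\Psi_n\,s\quad\mbox{and}\quad\beta=t\,E_n\Phi_n\;.
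\]
Their sizes do not depend on $n$. So $[\beta]$ is trivial in degree $O(D_n+m_n)$ on $U$, with a constant independent of $n$.

Let us compute $[\beta]$, which is the cycle of $\Coker t$. For the polynomial $h$ occurring in $e_{S,n}$, the ring $R/(f_n,g_n)$ is the product of $R/(f_n,g_n,h)$ and $R/(f_n,g_n,1-h)$. On $U$ the first factor has the reduced cycle $[Z_{S\cap[1,n]}]$. The second therefore has the cycle $f_n\cdot g_n-[Z_{S\cap[1,n]}]$.

There are infinitely many $n\in S_1$ which lie in no other $S_j$ occurring in the relation. For these $n$ we have
\[
[\beta]=k_1[Z_n]+\Big(\sum_{k_j<0}|k_j|\Big)f_n\cdot g_n\quad\mbox{on}\;\mathrm{trop}^{-1}(Q_n)\subset U\;.
\]
Thus $k_1[Z_n]$ is trivial in degree $O(D_n+m_n)$ on $\mathrm{trop}^{-1}(Q_n)$. By \eqref{eq:choice} we have $D_n+m_n=o(m_n^2)$. For large $n$, proposition \ref{mumford} now contradicts I). This proves 2).

For 1) it remains to trivialize the analytic bundle $\Ph$ of $P_S$. Let $\Ih$ be the ideal sheaf of $Z_S$ on $\Delta^2$. The complex \eqref{eq:koszul} gives an extension
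\begin{equation}\label{eq:ext}
0\to\Oh\to\Ph\to\Ih\to0\;.
\end{equation}
By Kiehl's theorem B \cite{Ki}, coherent sheaves on open polydiscs have no higher cohomology. In particular, finite jets can be prescribed on any subset of $\Delta^1$ which meets each smaller closed disc in a finite set. The first coordinates $x$ of the points $z=(x,y)\in Z_S$ are distinct and form such a set. Choose $F\in\Oh(\Delta^1)$ with a simple zero at each of them. Then choose $\lambda,\mu\in\Oh(\Delta^1)$ with
\[
\lambda(x)=\frac{\Jac(f,g)(z)}{F'(x)}\;,\quad\mu(x)=\lambda(x)y\quad\mbox{for}\;z=(x,y)\in Z_S\;,
\]
and with $\lambda=0$, $\mu=1$ at the other zeros of $F$. The functions $F(X)$ and $G=\lambda(X)Y-\mu(X)$ generate $\Ih$, and on $Z_S$ they have the same Jacobian as $(f,g)$.

The Koszul complex of $(F,G)$ is an extension of $\Ih$ by $\Oh$ with middle term $\Oh^2$. The class of a Koszul extension in $\Ext^1(\Ih_z,\Oh_z)\cong K$ depends only on the Jacobian of the two generators at $z$. Since $h(z)=0$ for $z\in Z_S$, this extension and \eqref{eq:ext} have the same local classes. As $H^1(\Delta^2,\mathcal{H}om(\Ih,\Oh))=H^1(\Delta^2,\Oh)=0$, they are isomorphic. Hence $\Ph\cong\Oh^2$.

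Finally, $\N$ has $2^{\aleph_0}$ infinite subsets with pairwise finite intersections, and $A_2$ is a retract of $A_d$ for $d\ge2$. This gives the last assertion.
\end{proof}

\section{The stable range (the matrix Corona problem)}\label{sec:5}

By theorem \ref{corona}, constructing unimodular elements is a problem of general position with uniform bounds. We solve it with the following theorem of Berkovich and Ducros, \cite{Du} Th\'eor\`eme 3.2: the image in $\R^N$ of an affinoid space of dimension $n$ under the valuations of $N$ invertible functions is a finite union of compact polytopes of dimension at most $n$.

\begin{lemma}\label{sard}
Let $W\subset\Delta^d\times\mathbb{A}^N$ be given by finitely many analytic equations and an inequality $|a(z)|\ge\varepsilon>0$ with $a\in A_d$. Assume that $\dim W<N$. Then for every integer $q\ge1$ there is $\lambda\in\eo[[X_1^q,\ldots,X_d^q]]^N$ such that
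\[
\|\lambda(z)-\mu\|\ge1/3\quad\mbox{for all}\;(z,\mu)\in W(C)\;.
\]
\end{lemma}

\begin{proof}
We look for $\lambda_i=\sum_\alpha c_{i\alpha}X^{q\alpha}$, summed over all multi-indices, with $\gamma_{i\alpha}=v(c_{i\alpha})$ in the open interval $I_{i\alpha}=(\frac123^{-|\alpha|},3^{-|\alpha|})$. Call $\alpha$ dominant for $\lambda_i$ at $z$ if $v(c_{i\alpha}z^{q\alpha})$ is minimal. This minimum lies between $0$ and $1$. Compare a dominant term with the constant term and with the terms in which one index is raised by one. This shows that $z$ lies in the affinoid domain
\[
D_\alpha=\{z\mid v(z^{q\alpha})\le1\;\mbox{and}\;q\,v(z_j)\ge\tfrac163^{-|\alpha|}\;\mbox{for all}\;j\}\;.
\]
The $D_\alpha$ do not depend on the coefficients, and each of them meets only finitely many others.

Suppose that $(z,\mu)\in W(C)$ and $\|\lambda(z)-\mu\|<1/3$. Then $v(\lambda_i(z)-\mu_i)>1$ for all $i$, and $\|\mu\|\le1$. For each $i$ there are two cases.
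\begin{enumerate}
\item[A)] There is a single dominant index $\alpha_i$. Then $v(\mu_i)\le1$ and $v(\mu_iz^{-q\alpha_i})=\gamma_{i\alpha_i}$.
\item[B)] There are dominant indices $\alpha_i\ne\beta_i$. Then $v(z^{q\beta_i-q\alpha_i})=\gamma_{i\alpha_i}-\gamma_{i\beta_i}$.
\end{enumerate}
Call the list of cases and indices a {\it pattern}. A pattern determines an affinoid $W'\subset W$, independent of the coefficients, by three conditions: $z$ lies in $D_\alpha$ for all indices $\alpha$ of the pattern, $\|\mu\|\le1$, and $v(\mu_i)\le1$ in case A). The $N$ functions on the left of the equations in A) and B) are invertible on $W'$. Since $\dim W'<N$, their valuations range over a compact nowhere dense subset of $\R^N$. The right hand sides are $N$ independent linear forms in the $\gamma_{i\alpha}$. Hence the pattern can occur only if its finitely many variables $\gamma_{i\alpha}$ lie in a certain closed nowhere dense set.

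Go through the countably many patterns with $W'\ne\emptyset$. At each step, shrink the intervals of the variables involved to non-empty open intervals whose product misses this set. Each variable occurs in only finitely many such patterns, so each interval is changed only finitely often. Now choose $\gamma_{i\alpha}\in v(K^*)$ in the final intervals. Then no pattern occurs.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3}]
The discrete case is covered by proposition \ref{discrete}.

1) Write $P=eA_d^N$ with an idempotent $e$. We claim that for every unimodular $(s,a)\in P\oplus A_d$ there is $t\in P$ such that $s+at$ is unimodular. Choose $\delta>0$ with $\max(\|s(z)\|,|a(z)|)\ge\delta$ on $\Delta^d(C)$, and $\varepsilon\in|K^*|$ with $\varepsilon\|e\|<\delta$. The space
\[
W=\{(z,\mu)\mid|a(z)|\ge\varepsilon\;,\;s(z)+a(z)e(z)\mu=0\}
\]
has dimension at most $d+N-\mathrm{rank}\,P<N$. Take $\lambda$ as in lemma \ref{sard} and set $t=e\lambda$. If $|a(z)|<\varepsilon$, then $\|(s+at)(z)\|=\|s(z)\|\ge\delta$. Otherwise the point $(z,\mu)$ with $\mu=\lambda(z)-(s+at)(z)/a(z)$ lies in $W$, and so $\|(s+at)(z)\|\ge\varepsilon/3$. The claim follows from theorem \ref{corona}.

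For $(s,a)=(0,1)$ we obtain a unimodular element of $P$, hence a free summand. In general, transvections of $P\oplus A_d$ carry $(s,a)$ successively to $(s+at,a)$, $(s+at,1)$ and $(0,1)$. So the quotient of $P\oplus A_d$ by any unimodular element is isomorphic to $P$. This is the cancellation property.

2) By 1) we have $P\oplus A_d\cong A_d^{d+1}$. It therefore suffices to complete a unimodular row $(f_1,\ldots,f_d,a)$ to an invertible matrix. We first make the zeros of the first $d$ entries uniformly non-degenerate. Let $\delta>0$ be a lower bound for the norm of the row on $\Delta^d(K)$, and fix $\varepsilon\in|K^*|$ with $\varepsilon<\delta$. Put $N=d(d+1)$. For $\mu=(\mu_{ij})\in K^N$ set
\[
F_i^\mu=f_i+a\,(\mu_{i0}+\mu_{i1}X_1+\ldots+\mu_{id}X_d)\;.
\]
For fixed $z$ with $|a(z)|\ge\varepsilon$, the map $\mu\mapsto(F^\mu(z),DF^\mu(z))$ is an affine bijection from $K^N$ to $K^d\times M_d(K)$. Its inverse has Lipschitz constant at most $\max(\varepsilon^{-1},\|a\|\varepsilon^{-2})$. The subvariety $B=\{0\}\times\{\det=0\}$ has codimension $d+1$. Hence
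\[
W=\{(z,\mu)\mid|a(z)|\ge\varepsilon\;,\;(F^\mu(z),DF^\mu(z))\in B\}
\]
has dimension less than $N$. Choose $\lambda$ by lemma \ref{sard}, and let $F$ arise from $F^\mu$ by substituting the series $\lambda$ for $\mu$.

For $|a(z)|\ge\varepsilon$ and $\mu=\lambda(z)$, the distance of $(F^\mu(z),DF^\mu(z))$ from $B$ is at least some $\delta_1>0$, which depends neither on $z$ nor on $q$. Moreover $F(z)=F^\mu(z)$ and $\|DF(z)-DF^\mu(z)\|\le|q|\,\|a\|$. We take for $q$ a power of $p$ with $|q|\,\|a\|<\delta_1$. Then $(F(z),DF(z))$ also has distance at least $\delta_1$ from $B$. For $|a(z)|<\varepsilon$ we have $\|F(z)\|\ge\delta$. By the theory of elementary divisors it follows that
\begin{equation}\label{eq:trans}
\|DF(z)^{-1}\|\le\delta_1^{-1}\quad\mbox{whenever}\;\|F(z)\|<\min(\delta,\delta_1)\;.
\end{equation}
Thus lemma \ref{interp} applies to the set $Z$ of {\it all} zeros of $F$. By \eqref{eq:trans} and Hensel's lemma, if $\|F(z)\|$ is below a suitable positive constant, there is $z'\in Z$ with $\|z-z'\|\le\|F(z)\|/\delta_1$. We also have $|\sigma_1(z)-1|\le\|\sigma_1\|\,\|z-z'\|$. Hence $\max(\|F(z)\|,|\sigma_1(z)|)$ is bounded away from zero. By theorem \ref{corona}, $\sigma_1$ is a unit modulo $(F_1,\ldots,F_d)$. Formula \eqref{eq:div} now shows that this ideal contains every bounded function vanishing on $Z$.

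Choose $c:Z\to K$ with $c(z)^{d!}=a(z)$. Then $a\equiv\sigma_c^{d!}$ modulo $(F_1,\ldots,F_d)$. So elementary transformations carry our row to $(F_1,\ldots,F_d,\sigma_c^{d!})$. By Suslin's theorem \cite{S}, over any commutative ring a unimodular row of length $d+1$ whose last entry is a $d!$-th power can be completed to an invertible matrix.
\end{proof}

\section{Rank one and dimension one}\label{sec:6}

\begin{prop}\label{oka}
Let $P$ be a projective $A_d$-module whose analytic vector bundle is trivial. If $P$ has rank one or if $d=1$, then $P$ is free.
\end{prop}

\begin{proof}
For $d=1$, theorem \ref{t3} shows that a non-zero $P$ is the sum of $\det P$ and a free module. So we may assume that $P$ is the image of an idempotent $e$ of rank one. An analytic trivialization gives a column $s$ and a row $t$ over $\Oh(\Delta^d)$ with $e=st$ and $ts=1$. The $v_r$ are valuations and they increase with $r$. Choose $j$ with $t_j\ne0$. For $0<r\le1$ we get
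\[
v_r(s_i)=v_r(e_{ij})-v_r(t_j)\ge v_0(e)-v_1(t_j)\;.
\]
Hence $s$ is bounded. By symmetry $t$ is bounded too, and so $s$ is a basis of $P$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1}]
Proposition \ref{discrete} settles case a). If neither a) nor b) holds, theorem \ref{t2} and the example in section \ref{sec:2} provide non-free projective modules. By proposition \ref{oka} it remains to show that in case b) every line bundle on $\Delta^1$ is trivial. Here we follow Lazard's method \cite{La}.

Let $r_n\in v(K^*)$ decrease strictly to zero. The line bundle is trivial on each closed disc $v(z)\ge r_n$, whose affinoid algebra is a principal ideal domain. Identify its completed stalk at the origin with $K[[X]]$. The generators over the open disc $v(z)>r_n$ with constant term $1$ form a coset $T_n$ of the group
\[
\Big\{1+\sum_{k\ge1}a_kX^k\;\Big|\;v(a_k)\ge-kr_n\Big\}\;.
\]
The $T_n$ are decreasing and $X$-adically closed. Suppose that $\sigma$ is a polynomial of degree $<k$ such that every $T_n$ contains a series congruent to $\sigma$ modulo $X^k$. For $k=1$ we can take $\sigma=1$. The $k$-th coefficients of these series in $T_n$ fill a closed disc of radius $\exp(kr_n)$. These discs decrease and their radii tend to $1$, so by b) they have a common point. This extends $\sigma$ by one more coefficient. In the limit we obtain a series lying in all $T_n$, that is, a generator over $\Delta^1$.
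\end{proof}

\end{document}
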